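\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\D}{\operatorname{D}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
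\numberwithin{equation}{section}

\title[Derived equivalence of toric CY hypersurfaces]{A short proof of derived equivalence for stacky toric Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doran, Favero and Kelly showed that anti-canonical hypersurfaces with the same equation in two projective toric varieties have derived equivalent partial resolutions. We give a short proof, in which a Koszul complex and a count of monomial weights replace Landau-Ginzburg models and the general theory of derived categories of GIT quotients. The equivalence holds between the Calabi-Yau models in refined toric stacks when these stacks have nef anti-canonical class, as the original argument requires, and also when the models are smooth. An example shows that, without some such condition, the resolutions cannot be chosen crepant.
\end{abstract}

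\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The toric mirror constructions often attach several mirrors to one Calabi-Yau variety. Typically these mirrors compactify the same hypersurface of a torus inside different toric stacks, and homological mirror symmetry suggests that they share a derived category. In the simplest cases one can see why by looking at line bundles.

\begin{example}
Let $f$ be any nonzero form of degree $8$ on the stack $\PP(1,1,2,2,2)$. Resolving the locus $x_1=x_2=0$ introduces a variable $e$ and turns $f$ into the polynomial
\[
w=f(e^{1/2}x_1,e^{1/2}x_2,x_3,x_4,x_5).
\]
The old hypersurface is cut out by $w$ where $e\neq0$, and the new one where $(x_1,x_2)\neq0$. Give $x_1,x_2,e$ the weights $1,1,-2$, and the other variables weight $0$, so that $w$ has weight $0$. The line bundles of weight $0$ or $1$ generate the perfect complexes on both hypersurfaces. The Ext groups between them are the same on the two sides, however singular $f$ may be.
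\end{example}

Comparisons of this kind have been studied by many authors. Kawamata treated crepant birational maps of smooth toroidal stacks \cite{Kaw05}. Favero and Kelly treated Berglund-H\"ubsch-Krawitz mirrors \cite{FK19}, and Doran, Favero and Kelly gave a general theorem for hypersurfaces \cite{DFK}. The equivalence used in \cite{DFK} is quoted, in its explicit form, from \cite{FK18}, and rests on two substantial theorems. The first identifies the derived category of a hypersurface with a category of matrix factorizations \cite{Isi13,Shi12,Hir17}. The second describes how such categories change under variation of GIT \cite{HW12,BFK19,HL15}. The recent extension by Kelly and Malter \cite{KM} takes the same route.

In this paper we use neither theorem, and show that the reasoning of the example is enough.

We need some notation. Let $M$ and $N$ be dual lattices. We call a fan $\Sigma$ in $N_\R$ \newterm{projective} if $X_\Sigma$ is projective, and \newterm{nef} if $-K_{X_\Sigma}$ is nef. Write $A_\Sigma$ for the set of primitive ray generators and $\nabla_\Sigma$ for its convex hull. The polar $P^\circ$ of a polytope $P$ consists of the linear forms that are at least $-1$ on $P$. A set $\Xi\subseteq\nabla_\Sigma^\circ\cap M$ spans a linear system $\cF_\Xi$, with members
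\begin{equation}\label{eq:w}
w=\sum_{m\in\Xi}c_m\prod_{a\in A_\Sigma}x_a^{\langle m,a\rangle+1}.
\end{equation}
We keep the name $w$ when the fan changes and the $c_m$ do not. Its zero loci in $X_\Sigma$ and in the Cox stack $\cX_\Sigma$ are $Z_{w,\Sigma}$ and $\cZ_{w,\Sigma}$.

\begin{definition}\label{def:res}
A \newterm{partial resolution} of an integral hypersurface $\cZ_{w,\Sigma}$ is an integral proper Deligne-Mumford stack with projective coarse space and a birational morphism to $Z_{w,\Sigma}$. It is \newterm{crepant} if it is Gorenstein with trivial canonical bundle.
\end{definition}

The target is $Z_{w,\Sigma}$ because the subdivisions used in \cite{DFK} give morphisms of toric varieties, but not always of Cox stacks. Remark~\ref{rem:stack} covers the stricter reading.

\begin{theorem}\label{thm:main}
Let $\Sigma_1,\Sigma_2$ be projective fans, let $\Xi\subseteq\nabla_{\Sigma_1}^\circ\cap\nabla_{\Sigma_2}^\circ\cap M$, and let $w\in\cF_\Xi$ be irreducible in the variables of each fan.
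\begin{enumerate}
\item The varieties $Z_{w,\Sigma_1}$ and $Z_{w,\Sigma_2}$ are birational, and there are partial resolutions $\widetilde\cZ_i$ of $\cZ_{w,\Sigma_i}$ with $\dbcoh{\widetilde\cZ_1}\cong\dbcoh{\widetilde\cZ_2}$.
\item For any nef projective simplicial refinements $\Sigma_i'$ of $\Sigma_i$ such that $\nabla_{\Sigma_1'}=\nabla_{\Sigma_2'}\subseteq\op{Conv}(\Xi)^\circ$, we have
\[
\dbcoh{\cZ_{w,\Sigma_1'}}\cong\dbcoh{\cZ_{w,\Sigma_2'}}.
\]
\end{enumerate}
\end{theorem}

Part (1) is the main theorem of \cite{DFK} (Theorems 1.4 and 2.7 there). We have dropped their hypothesis that $\Xi$ is \newterm{good}, which means that $\op{Conv}(\op{Conv}(\Xi)^\circ\cap N)$ has exactly one interior lattice point. Since their statement does not ask for crepancy, a common resolution proves it. The substance lies in part (2), the equivalence between the Calabi-Yau models that their proof constructs.

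The two parts cannot be merged. The proof in \cite{DFK} needs the refinements to be nef and infers this from goodness, and the abstract there describes the resolutions as crepant. That inference is not valid in general. Proposition~\ref{prop:example} gives a good $\Xi$ and an irreducible $w$ for which their models are not derived equivalent, and neither are any other normal crepant partial resolutions. Thus Theorem~\ref{thm:main} contains their theorem as stated, together with its crepant form in every case to which their argument applies.

The method of restricting weights to a window goes back to Kawamata \cite{Kaw02}, Van den Bergh \cite{VdB04}, Herbst, Hori and Page \cite{HHP}, and Segal \cite{Seg11}. The first two steps of Proposition~\ref{prop:wall} are their argument, carried out on the hypersurface. The closest earlier result is due to Chidambaram and Favero \cite{CF}. Using a dg Fourier-Mukai kernel, they obtain equivalences of perfect complexes for Calabi-Yau $\gm$-wall crossings cut out by equations of weight zero. See also \cite{Yeu} for windows over singular graded rings. Two observations let us do without further machinery. First, the elementary argument needs only that $w$ have nonnegative weight. Second, in weight zero, coherence can be tested on the smooth ambient stack, which takes us from perfect complexes to all of $\op{D^b}(\op{coh})$.

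Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. In Subsection~\ref{sec:smooth} we replace nefness by smoothness of the hypersurfaces, and in Subsection~\ref{sec:example} we give the counterexample.

\section{Derived Equivalences from Line Bundles}\label{sec:proof}

\subsection{Background}
The ground field $\kappa$ has characteristic zero. Fix a finite set $A\subset N$ spanning $N_\R$. The ring $S=\kappa[x_a : a\in A]$ is graded by $L=\Z^A/M$, where $m\in M$ is identified with $(\langle m,a\rangle)_{a}$. Equivalently, $G=\op{Hom}(L,\gm)$ acts on $\mathbb A^A$. Put
\[
d_a=\deg x_a,\qquad \delta=\sum_{a\in A}d_a .
\]
Fix a nonzero $w\in S$ of degree $\delta$, that is, a polynomial of the form \eqref{eq:w} with $A$ in place of $A_\Sigma$.

For $J\subseteq A$ let $x_J=\prod_{a\in J}x_a$ and $C_J=\op{Cone}(d_a : a\in J)\subseteq L_\R$. For $\theta\in L_\R$ set
\[
U_\theta=\bigcup_{J:\ \theta\in C_J}\{x_J\neq0\},\qquad \cX_\theta=[U_\theta/G],\qquad \cZ_\theta=\{w=0\}\subseteq\cX_\theta .
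\]
The next statement is standard (compare \cite[Chapter 14]{CLS}). It is the only place where nefness enters.

\begin{proposition}\label{prop:chamber}
Let $\Sigma$ be a projective simplicial fan with $A_\Sigma\subseteq A$. There is a nonempty open set $\Gamma_\Sigma\subseteq L_\R$ such that $\cZ_\theta\cong\cZ_{w,\Sigma}$ for all $\theta\in\Gamma_\Sigma$. If $\Sigma$ is nef and $A\subseteq\nabla_\Sigma$, then $\delta$ lies in the closure of $\Gamma_\Sigma$.
\end{proposition}

\begin{proof}
For $h\in\R^A$, let $\varphi_h$ be the function that is linear on each cone of $\Sigma$ and equals $h_a$ at each $a\in A_\Sigma$. Consider those $h$ for which $\varphi_h$ is convex, its domains of linearity are exactly the maximal cones, and $h_a>\varphi_h(a)$ for $a\notin A_\Sigma$. They form an open set, nonempty by projectivity. Let $\Gamma_\Sigma$ be its image in $L_\R$.

Let $\theta$ be the class of such an $h$. Then $\theta\in C_J$ if and only if some $m\in M_\R$ has $\langle m,a\rangle\le h_a$ for all $a$, with equality for $a\notin J$. The inequalities say that $m\le\varphi_h$, and the sets $\{m=\varphi_h\}$ for such $m$ are the cones of $\Sigma$. So $\theta\in C_J$ if and only if $A\setminus J\subseteq A_\Sigma\cap\sigma$ for some $\sigma\in\Sigma$. Hence $U_\theta$ is the product of the Cox open set of $\Sigma$ with $\gm^{A\setminus A_\Sigma}$. As $A_\Sigma$ spans $N_\R$, the group $G$ surjects onto the second factor, and the kernel is the group defining $\cX_\Sigma$. Setting the extra variables equal to $1$ therefore identifies $\cZ_\theta$ with $\cZ_{w,\Sigma}$.

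Let $\mathbf 1=(1,\dots,1)$. If $\Sigma$ is nef, then $\varphi_{\mathbf 1}$ is convex, and so it is at most $1$ on $\nabla_\Sigma$. If also $A\subseteq\nabla_\Sigma$, then $\mathbf 1+\varepsilon h$ satisfies our conditions for all $\varepsilon>0$. Its class tends to $\delta$.
\end{proof}

Let $\cY$ be $\cX_\theta$ or $\cZ_\theta$, and let $\D(\cY)$ be its unbounded quasi-coherent derived category. We use two general facts.

\begin{enumerate}
\item[(A)] The compact objects of $\D(\cY)$ are the perfect complexes \cite[Corollary 3.22]{BFN10}, and the line bundles $\cO(\chi)$, $\chi\in L$, generate $\D(\cY)$. For the latter, note that a complex right orthogonal to all their shifts has zero direct image in $[\mathbb A^A/G]$, and so is zero.
\item[(B)] Let $r\colon\mathcal T\to\mathcal T'$ be an exact, coproduct-preserving functor between triangulated categories with coproducts. Suppose $\mathcal T$ has a set of compact generators whose images are compact, and that $r$ is bijective on the graded Hom groups between them. Then $r$ is fully faithful and preserves compact objects. If the images generate $\mathcal T'$, then $r$ is an equivalence. This is the usual d\'evissage; see \cite[\S4.2]{Kel94} and \cite[Lemma 2.2]{Nee92}.
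\end{enumerate}

\subsection{Crossing a Wall}
Choose a finite set $\cH$ of rational linear hyperplanes in $L_\R$ such that each $C_J$ is an intersection of closed half-spaces bounded by members of $\cH$. Then $U_\theta$ is constant on each chamber of $\cH$.

Let $\theta_0$ lie on exactly one member of $\cH$, with equation $\lambda\colon L\to\Z$. We call $\lambda(\chi)$ the \newterm{weight} of $\chi$. Let $\theta_\pm$ lie in the two chambers adjacent to $\theta_0$, with $\pm\lambda(\theta_\pm)>0$, and abbreviate the subscripts $\theta_0,\theta_\pm$ to $0,\pm$. Split $A=A_+\sqcup A_0\sqcup A_-$ by the sign of $\lambda(d_a)$, and put
\[
\eta_\pm=\sum_{a\in A_\pm}|\lambda(d_a)|,\qquad V_\pm=\{x\in U_0 : x_a=0\text{ for all }a\in A_\pm\}.
\]
Thus $w$ has weight $\lambda(\delta)=\eta_+-\eta_-$.

\begin{proposition}\label{prop:loci}
We have $U_\pm=U_0\setminus V_\pm$, and $V_\pm$ is covered by open sets $\{x_J\neq0\}\subseteq U_0$ with $J\subseteq A_0$.
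\end{proposition}

\begin{proof}
By symmetry we treat the sign $+$. A point whose nonzero coordinates are indexed by $J$ lies in $U_\theta$ if and only if $\theta\in C_J$. Among our half-spaces, those containing $\theta_+$ are those containing $\theta_0$, except for $\{\lambda\le0\}$. So $\theta_+\in C_J$ if and only if $\theta_0\in C_J$ and $J$ meets $A_+$. If $\theta_0\in C_J$ and $J$ misses $A_+$, then $\theta_0\in C_J\cap\{\lambda=0\}=C_{J\cap A_0}$.
\end{proof}

\begin{proposition}\label{prop:wall}
If $\lambda(\delta)\ge0$, there is a fully faithful exact functor $\D(\cZ_-)\to\D(\cZ_+)$ that preserves perfect complexes. If $\lambda(\delta)=0$, it restricts to an equivalence $\dbcoh{\cZ_-}\cong\dbcoh{\cZ_+}$.
\end{proposition}

\begin{proof}
Let $\cY$ stand for either $\cX$ or $\cZ$. Let $\cW_\cY\subseteq\D(\cY_0)$ be the localizing subcategory generated by the line bundles
\begin{equation}\label{eq:window}
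\cO(\chi),\qquad 0\le\lambda(\chi)<\eta_- ,
\end{equation}
and let $r_\pm\colon\cW_\cY\to\D(\cY_\pm)$ be the restriction functors.

\smallskip
\emph{Step 1: both $r_+$ and $r_-$ are fully faithful.}
For $J\subseteq A_0$, the local cohomology of $S[x_J^{-1}]$ along $(x_a : a\in A_\pm)$ has a basis of Laurent monomials, whose exponents are negative on $A_\pm$ and nonnegative on $A_\mp$. These have weight at most $-\eta_+$ for the upper sign, and at least $\eta_-$ for the lower sign. The open sets in Proposition~\ref{prop:loci} are closed under intersection, so by excision and Mayer-Vietoris the same bounds hold for $H^*_{V_\pm}(U_0,\cO)$. Hence
\begin{equation}\label{eq:restrict}
H^*(\cY_0,\cO(\chi))\longrightarrow H^*(\cY_\pm,\cO(\chi))
\end{equation}
is bijective for $\cY=\cX$ whenever $-\eta_+<\lambda(\chi)<\eta_-$.

Suppose $|\lambda(\chi)|<\eta_-$. Since $\lambda(\delta)=\eta_+-\eta_-\ge0$, both $\chi$ and $\chi-\delta$ lie in that range. The exact sequence
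\begin{equation}\label{eq:ses}
0\to\cO_{\cX_0}(\chi-\delta)\xrightarrow{\ w\ }\cO_{\cX_0}(\chi)\to\cO_{\cZ_0}(\chi)\to0
\end{equation}
then shows that \eqref{eq:restrict} is bijective for $\cY=\cZ$ too. Any two weights in \eqref{eq:window} differ by less than $\eta_-$, so (B) applies.

\smallskip
\emph{Step 2: $r_-$ is an equivalence.}
The variables $x_a$, $a\in A_-$, have no common zero on $\cY_-$, so their Koszul complex is exact there. After twisting by $\cO(\chi)$, its two end terms are line bundles of weights $\lambda(\chi)$ and $\lambda(\chi)+\eta_-$. All its other summands have weights strictly between these. By induction on the weight, upwards and downwards, every $\cO(\chi)$ lies in the triangulated subcategory generated by \eqref{eq:window}. Now use (A) and (B).

The functor $r_+r_-^{-1}$ proves the first assertion.

\smallskip
\emph{Step 3: coherence.}
Let $\lambda(\delta)=0$. Then $\eta_+=\eta_-$, so Step 2 with $A_+$ in place of $A_-$ shows that $r_+$ is also an equivalence. Let $i\colon\cZ_0\to\cX_0$ be the inclusion. Since $i_*$ preserves coproducts, \eqref{eq:ses} gives $i_*\cW_\cZ\subseteq\cW_\cX$. For $F\in\cW_\cZ$ we have
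\begin{align*}
F|_{\cZ_\pm}\in\dbcoh{\cZ_\pm}
&\iff (i_*F)|_{\cX_\pm}\in\dbcoh{\cX_\pm}\\
&\iff (i_*F)|_{\cX_\pm}\text{ is compact in }\D(\cX_\pm)\\
&\iff i_*F\text{ is compact in }\cW_\cX .
\end{align*}
Here we used in turn that $i$ is a closed immersion, that $\cX_\pm$ is smooth, and that $r_\pm$ is an equivalence for $\cY=\cX$. The last condition does not involve the sign, which proves the second assertion.
\end{proof}

\subsection{Refinements and Resolutions}
It remains to join two fans by a path along which $w$ never has negative weight. A line segment ending near $\delta$ does this.

\begin{theorem}\label{thm:compare}
Let $\Sigma,\Psi$ be projective simplicial fans with $\Psi$ nef and $\nabla_\Sigma\subseteq\nabla_\Psi\subseteq\op{Conv}(\Xi)^\circ$, and let $0\neq w\in\cF_\Xi$. There is a fully faithful exact functor $\Phi\colon\D(\cZ_{w,\Sigma})\to\D(\cZ_{w,\Psi})$ that preserves perfect complexes. If $\Sigma$ is also nef and $\nabla_\Sigma=\nabla_\Psi$, then
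\[
\dbcoh{\cZ_{w,\Sigma}}\cong\dbcoh{\cZ_{w,\Psi}}.
\]
\end{theorem}

\begin{proof}
Take $A=A_\Sigma\cup A_\Psi$. Let $B$ be an open ball about $\delta$ that meets only those members of $\cH$ which contain $\delta$. By Proposition~\ref{prop:chamber} we may choose $\theta\in\Gamma_\Sigma$ and $\theta'\in\Gamma_\Psi\cap B$. For a general choice, both lie in chambers and the segment joining them meets the members of $\cH$ one at a time.

At each crossing, choose the sign of $\lambda$ so that $\lambda(\theta)<0<\lambda(\theta')$. Then $\lambda(\delta)\ge0$, since otherwise the hyperplane would meet $B$ without containing $\delta$. Composing the functors of Proposition~\ref{prop:wall} gives $\Phi$.

Under the additional hypotheses we may take $\theta\in B$ as well. The segment then lies in $B$, so $\lambda(\delta)=0$ at every crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
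Part (2) is Theorem~\ref{thm:compare} for $\Sigma_1'$ and $\Sigma_2'$.

For part (1), note that no variable $x_b$ of $\Sigma_i$ divides $w$. Otherwise $w$ would be a scalar multiple of $x_b$, and the corresponding $m$ would be nonzero and nonpositive on all rays of a complete fan. So $Z_{w,\Sigma_i}$ is integral and meets the torus $T$. The intersection is the zero locus $Z^\circ$ of the Laurent polynomial $\sum c_mt^m$, which does not depend on $i$. This proves birationality.

Write $\Sigma_i$ as the normal fan of a lattice polytope $P_i$. The normal fan of $P_1+P_2$ refines both fans, and it has a projective simplicial refinement $\Sigma$ \cite[Proposition 11.1.7]{CLS}. The closure of $Z^\circ$ in $\cX_\Sigma$ is a partial resolution of both hypersurfaces, and we take it for $\widetilde\cZ_1$ and $\widetilde\cZ_2$.
\end{proof}

\begin{remark}\label{rem:stack}
In part (1) one can have morphisms to the stacks $\cZ_{w,\Sigma_i}$ themselves. Choose $k\ge1$ so that, for each $i$ and each $v\in A_\Sigma$, we can write $kv=\sum_b n_{vb}\,b$ with $n_{vb}\in\Z_{\ge0}$. Here $b$ runs over the ray generators of the smallest cone of $\Sigma_i$ containing $v$. Form the toric stack of $\Sigma$ with the vectors $kv$ in place of $v$ \cite{BCS05}. The formulas $x_b=\prod_v x_v^{n_{vb}}$ map it to $\cX_{\Sigma_i}$, by the identity on $T$. Now take the closure of $Z^\circ$ in this stack.
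\end{remark}

\begin{remark}
The stacks $\cZ_{w,\Sigma_i'}$ in part (2) have trivial canonical bundle by adjunction. They are crepant partial resolutions as soon as no new variable divides $w$, for instance when the origin is interior to the Newton polytope of $w$. The equivalence holds whether or not this is so.
\end{remark}

\section{Applications and Examples}

\subsection{Smooth Hypersurfaces}\label{sec:smooth}
Several applications in \cite{DFK}, including the one to Berglund-H\"ubsch-Krawitz mirrors, go through their Corollary 2.10 on smooth hypersurfaces. We recover that corollary with no assumption of nefness or goodness. The argument is Bridgeland's indecomposability trick \cite{Bri99}. Kelly and Malter \cite{KM} use it in the same way, for an analogue of $\Phi$ built from matrix factorizations.

\begin{corollary}\label{cor:smooth}
In Theorem~\ref{thm:compare}, suppose that $w$ is irreducible in the variables of $\Sigma$ and that $\cZ_{w,\Sigma}$ is smooth. Then $\Phi$ induces an equivalence $\dbcoh{\cZ_{w,\Sigma}}\cong\dbcoh{\cZ_{w,\Psi}}$, whether or not $\Sigma$ is nef. Consequently, if the fans in Theorem~\ref{thm:main} are simplicial and both $\cZ_{w,\Sigma_i}$ are smooth, then
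\[
\dbcoh{\cZ_{w,\Sigma_1}}\cong\dbcoh{\cZ_{w,\Sigma_2}}.
\]
\end{corollary}

\begin{proof}
We may assume $n=\op{rk}N\ge2$, as there is only one complete fan in rank one. Put $\cZ=\cZ_{w,\Psi}$ and $\cA=\Phi(\dbcoh{\cZ_{w,\Sigma}})$. By smoothness, $\cA$ consists of perfect complexes. The derived category of a smooth proper Deligne-Mumford stack is saturated, so every cohomological functor of finite type on it is representable \cite{BLS16,BK90}. Applying this to $\op{Hom}(-,F)|_\cA$, we place each $F\in\dbcoh{\cZ}$ in a triangle $E\to F\to E'$ with $E\in\cA$ and $E'\in\cA^\perp$.

Since $\omega_\cZ$ is trivial, Serre duality \cite{Nir} reads $\op{Hom}(F,P[n-1])\cong\op{Hom}(P,F)^*$ for $P$ perfect. Hence $\op{Hom}(\cA^\perp,\cA)=0$, and $\dbcoh{\cZ}=\cA\oplus\cA^\perp$.

We have $H^0(\cO_\cZ)=\kappa$, because $H^1(\cX_\Psi,\omega)=0$. So each $\cO(\chi)$ is indecomposable and lies in one summand. As $\cZ$ meets the torus, the maps $x_a\colon\cO(\chi)\to\cO(\chi+d_a)$ are nonzero. Thus all $\cO(\chi)$ lie in the same summand, and the other vanishes by (A). Since $\cA\neq0$, we get $\cA^\perp=0$.

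For the last claim, take the fan over the faces of $\op{Conv}(\nabla_{\Sigma_1}\cup\nabla_{\Sigma_2})$, and let $\Psi$ be a projective simplicial refinement with no new rays \cite[Proposition 11.1.7]{CLS}. It is nef, and we compare both $\Sigma_i$ with it.
\end{proof}

\subsection{A Pair without Equivalent Crepant Resolutions}\label{sec:example}
Let $\kappa=\mathbb C$, $N=\Z^6$ and $s=e_1+\dots+e_5$. Take the following eight vectors for $A$, so that $L=\Z^2$ and $\delta=(6,3)$.
\begin{center}
\begin{tabular}{c|c|c}
variables & vectors & degree\\ \hline
$x_1,\dots,x_5$ & $e_1,\dots,e_5$ & $(1,0)$\\
$y_1,\ y_2$ & $e_6,\ s-e_6$ & $(0,1)$\\
$z$ & $-s$ & $(1,1)$
\end{tabular}
\end{center}
The choices $\theta=(2,1)$ and $\theta=(1,2)$ give
\[
X_1=\{x\neq0,\ (y,z)\neq0\}/\gm^2,\qquad X_2=\{y\neq0,\ (x,z)\neq0\}/\gm^2 .
\]
These are a $\PP^2$-bundle over $\PP^4$ and a $\PP^5$-bundle over $\PP^1$. Their fans $\Sigma_1,\Sigma_2$ are smooth and projective, and $A_{\Sigma_1}=A_{\Sigma_2}=A$.

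As $\delta=3\cdot(2,1)$, the variety $X_1$ is Fano. So $\nabla=\op{Conv}(A)$ is reflexive, and its lattice points are $A\cup\{0\}$. Hence $\Xi=\nabla^\circ\cap M$ is good, and the star subdivisions of \cite{DFK} leave both fans unchanged. Yet $-K_{X_2}$ has degree $-3$ on the curve $C=\{x=0\}\cong\PP^1$, so $\Sigma_2$ is not nef.

\begin{proposition}\label{prop:example}
A general $w\in\cF_\Xi$ is irreducible, and the hypersurfaces $Z_i=\cZ_{w,\Sigma_i}\subset X_i$ are not derived equivalent. Moreover, the only normal crepant partial resolution of $Z_i$ is $Z_i$ itself.
\end{proposition}

\begin{proof}
The divisor $-K_{X_1}$ is very ample, so by Bertini $Z_1$ is smooth and connected, and $w$ is irreducible. As $X_2\setminus C$ is open in $X_1$, the fivefold $Z_2$ is smooth away from $C$. Near $C$ we have $z\neq0$ and
\[
w=z^3f(x)+(\text{terms of degree at least $4$ in $x$}),
\]
where $f$ defines a smooth cubic threefold. So $Z_2$ is singular exactly along $C$, with multiplicity $3$. For $p\in C$, the groups $\op{Ext}^j(\cO_p,\cO_p)$ are nonzero for all $j\ge0$. No object of $\dbcoh{Z_1}$ has this property, so the categories are not equivalent.

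Blow up $C$ in $X_2$. The strict transform of $Z_2$ meets the exceptional divisor in the smooth Cartier divisor $C\times\{f=0\}$, so it is smooth. The discrepancy is $4-3=1$. Hence $Z_2$ is terminal. It is a local complete intersection which is regular in codimension $3$, so two theorems of Grothendieck apply. It is locally factorial \cite[XI, 3.14]{SGA2}. It also satisfies purity \cite[X, 3.4]{SGA2}: \'etale locally on $Z_2$, a finite normal cover that is \'etale in codimension one is \'etale. All of this holds for the smooth variety $Z_1$ as well.

Let $\cY\to Z_i$ be a normal crepant partial resolution, with coarse space $Y$. As $Z_i$ is terminal, a generator of $\omega_{Z_i}$ pulls back to a nonzero section of $\omega_\cY$. This section vanishes along every divisor that is contracted in $Z_i$ or along which $\cY\to Y$ ramifies. But $\omega_\cY$ is trivial and $\cY$ is proper, so there are no such divisors. The exceptional locus of a proper birational morphism to a locally factorial variety has pure codimension one, so $Y=Z_i$. By purity the coarse space map $\cY\to Z_i$ is \'etale. The generic stabilizer is trivial, so it is an isomorphism.
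\end{proof}

\begin{remark}
This example is consistent with Theorem~\ref{thm:main}(1), since the blowup of $Z_2$ along $C$ is a common resolution that is not crepant. A categorical form of crepancy does survive: Theorem~\ref{thm:compare} embeds the perfect complexes on $Z_2$ in the Calabi-Yau category $\dbcoh{Z_1}$. Embeddings of this kind are studied as crepant categorical resolutions in \cite{FK18,KM}.
\end{remark}

\end{document}
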